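\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\pa}{\mathrm{par}}

\begin{document}

\title{Symmetric Connectivity with Constant Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each point of a planar $n$-point set carries a directional antenna of angle $\alpha$, whose orientation and range we may choose. Two points are adjacent in the {\em symmetric communication graph} if each lies in the sector of the other, and the {\em interference} at a point is the number of other antennas that cover it. We ask how low the maximum interference can be kept when the graph has to be connected. For omni-directional antennas the worst-case answer is $\Theta(\sqrt n)$, and the best previous bound for directional antennas was also $O(\sqrt n)$.

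We show that the answer is $\Theta(1)$ for $\pi/2\le\alpha\le 2\pi/3$ and $\Theta(\log n)$ for $2\pi/3<\alpha<2\pi$. Since it is known to be $\Theta(n)$ for $\pi/3\le\alpha<\pi/2$, this determines the worst-case interference for every angle at which connectivity can be guaranteed. Our constructions run in polynomial time. When the unit disk graph of the points is connected, the same bounds can be achieved with antennas of constant range.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ transceivers, modeled as points in the plane. The antenna at $p\in P$ covers a closed circular sector with apex $p$ and angle exactly $\alpha$. An {\em assignment} specifies the orientation and the radius, or {\em range}, of each sector. Its {\em symmetric communication graph} (SCG) has an edge $pq$ whenever $p$ and $q$ cover each other. The {\em interference} at $p$ is the number of antennas, other than its own, that cover $p$. The interference of the assignment is the maximum of this number over $P$.

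Two reasons are usually given for using directional antennas: they save energy, and they reduce interference. Aschner, Katz and Morgenstern~\cite{AKM13} showed that in the symmetric model antennas of angle $\pi/2$ can replace omni-directional ones, at the price of a constant factor in range or in total power. No provable gain in interference has been known for this model. We therefore study the following question, which the same authors raised in~\cite{AKM12}.

\begin{problem}\label{prob}
What is the smallest number $I(\alpha,n)$ such that every set of $n$ points in the plane has an assignment of antennas of angle $\alpha$ with a connected SCG and interference at most $I(\alpha,n)$?
\end{problem}

The difficulty is that an edge needs long range at both of its ends. Moreover, an antenna that serves a long edge must usually serve a second edge as well, and this restricts the directions in which it can look.

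\paragraph{Related work.}
Carmi et al.~\cite{CKLR11} proved that a connected SCG always exists if and only if $\alpha\ge\pi/3$; see also~\cite{AGP13}. Later work on the symmetric model has concentrated on range, hop distance and total edge length~\cite{AKM13,AK17,AsK20}.

For omni-directional antennas $I(2\pi,n)=\Theta(\sqrt n)$. The lower bound is due to von Rickenbach et al.~\cite{RSWZ05}, and the upper bound to Halld\'orsson and Tokuyama~\cite{HT08}. In the asymmetric model, where one asks only for a strongly connected digraph, the corresponding bound is $\Theta(\log n)$~\cite{FWZ05,K12}.

The closest work to ours is~\cite{AKM12}. It shows that in the asymmetric model constant interference is possible for $\alpha<2\pi/3$. For the symmetric model it gives $I(\alpha,n)=\Theta(n)$ for $\pi/3\le\alpha<\pi/2$, and, using the Erd\H os--Szekeres theorem, $I(\alpha,n)=O(\sqrt n)$ for $\pi/2\le\alpha\le3\pi/2$. We know of no later improvement. Thus it has been open whether directional antennas beat omni-directional ones in the symmetric model.

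\paragraph{Our results.}
We solve Problem~\ref{prob}, up to factors that depend only on $\alpha$.

\begin{theorem}\label{thm:main}
Let $\alpha$ be fixed. If $\pi/2\le\alpha\le2\pi/3$, then $I(\alpha,n)=\Theta(1)$. If $2\pi/3<\alpha<2\pi$, then $I(\alpha,n)=\Theta(\log n)$. The assignments attaining the upper bounds can be computed in polynomial time, and the bounds hold at every point of the plane, not only at the points of $P$.
\end{theorem}

The complete picture is as follows.
\begin{center}
\begin{tabular}{l|cccc}
$\alpha$ & $[\pi/3,\pi/2)$ & $[\pi/2,2\pi/3]$ & $(2\pi/3,2\pi)$ & $2\pi$\\ \hline
$I(\alpha,n)$ & $\Theta(n)$ & $\Theta(1)$ & $\Theta(\log n)$ & $\Theta(\sqrt n)$\\
source & \cite{AKM12} & this paper & this paper & \cite{RSWZ05,HT08}
\end{tabular}
\end{center}

Sections~\ref{sec:blocks}--\ref{sec:far} prove the constant bound. In Section~\ref{sec:blocks} we show that a point set either contains antennas that can look in any direction and stay connected, or splits into a constant number of monotone chains. In Section~\ref{sec:hubs} we select isolated clusters of the first kind and join them by a variant of Kruskal's algorithm. The analysis there adapts the classical fact that edges of a minimum spanning tree have empty lunes~\cite{T80}. The remaining points may surround the clusters at arbitrarily many scales, and we attach them in Section~\ref{sec:far} through a system of relays. Section~\ref{sec:wide} treats $\alpha>2\pi/3$, and Section~\ref{sec:range} adds the requirement of constant range. The only substantial outside tool is the quadruplet construction of~\cite{AKM13}.

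\section{Quadruplets, chains and fat sets}\label{sec:blocks}

\paragraph{Notation.}
The {\em ply} of a family of sets is the largest number of them that share a point of the plane. We write $B(x,r)$ for the closed disk with center $x$ and radius $r$. The {\em wedge} of an antenna is its sector extended to infinite range.

Until the end of Section~\ref{sec:far}, we fix $\alpha\in[\pi/2,2\pi/3]$. Put $\eta=\pi/100$ if $\alpha=\pi/2$, and $\eta=\min\{\pi/100,(\alpha-\pi/2)/10\}$ otherwise. Let $d_1,\dots,d_N$ be equally spaced unit vectors, where $N=\lceil2\pi/\eta\rceil$. Let $C_k$ be the closed cone of angle $\pi/2$ with bisector $d_k$. Finally, let $\gamma\le1/100$ be a positive constant that is sufficiently small in terms of $\eta$, and put $K=3/\gamma$. The constants hidden in $O(1)$ may depend on $\alpha$, but those hidden in $O(\gamma)$ are absolute.

\subsection{Quadruplets}

\begin{theorem}[{\cite[Theorems 2.1 and 3.1]{AKM13}}]\label{thm:quad}
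There is a rule for orienting antennas of angle $\pi/2$ and unbounded range at any four points, such that (i) their SCG is connected and their wedges cover the plane, and (ii) if two sets of four points are separated by a line and each is oriented by the rule, then the SCG of their union is connected.
\end{theorem}

A {\em quadruplet} is a set of four points oriented by this rule, with the wedges widened to angle $\alpha$. A {\em core} consists of two quadruplets separated by a line that avoids $P$. Any eight points can be made into a core. We use three consequences of Theorem~\ref{thm:quad}, each assuming that the ranges are large enough.
\begin{itemize}
\item A free antenna can be attached to a quadruplet, by aiming it at a member that covers it.
\item An antenna whose wedge contains an entire quadruplet is adjacent to one of its members.
\item Among any seven free points, four lie on the same side of the line of a given core. They form a quadruplet that is connected to the core.
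\end{itemize}

\subsection{Chains}

A {\em chain} is a set of points such that every line through two of them makes an angle of at most $\pi/4$ with a fixed line, the {\em axis}. We picture the axis as horizontal and list the points $q_1,\dots,q_s$ from left to right. Two vectors from a point to later points, or to earlier points, have a nonnegative inner product, and so do $q_j-q_i$ and $q_l-q_j$ for $i<j<l$. Hence $|q_iq_j|$ strictly increases as $j$ moves away from $i$. An antenna {\em looks right} or {\em left} if its bisector is parallel to the axis and points that way. Its wedge then contains all the points of the chain on that side.

\begin{lemma}\label{lem:chain}
Let $q_1,\dots,q_s$ be a chain, $s\ge2$. Let $q_i$ look right with range $|q_iq_{\min\{i+3,s\}}|$ if $i$ is odd and $i<s$, and look left with range $|q_iq_{\max\{i-3,1\}}|$ otherwise. Then the SCG is connected and the sectors have ply $O(1)$.
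\end{lemma}

\begin{proof}
A point that looks right is adjacent to those of its three successors that look left. Thus two consecutive points $q_i,q_{i+2}$ that look right have the common neighbor $q_{i+3}$, and every point that looks left has a neighbor that looks right. So the SCG is connected.

Fix a point $x$ and divide the plane around it into 24 cones of angle $\pi/12$. Suppose that $q_j,q_i\ne x$ lie in the same cone, look right and cover $x$, and that $i>j+3$. Then $|q_jx|\le|q_jq_{j+3}|<|q_jq_i|$. Hence, in the triangle $xq_iq_j$, the angle at $q_i$ is at most the angle at $x$, which is at most $\pi/12$. The direction from $q_i$ to $x$ is within $\pi/3$ of the rightward direction, so $q_j$ lies to the right of $q_i$, a contradiction. Each cone therefore contains $O(1)$ points that look right and cover $x$. The other direction is symmetric.
\end{proof}

To {\em wire} a chain is to orient it as in Lemma~\ref{lem:chain} and then increase the ranges of $q_1$ and $q_s$ to $|q_1q_s|$. If some interior points are set aside before the wiring, then each of them can be attached by looking either left or right with range $|q_1q_s|$.

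\begin{lemma}\label{lem:local}
Let $S$ be a disjoint union of $t$ chains, and let a core disjoint from $S$ be given. Then $S$ can be connected to the core with ply $O(t)$, using ranges at most the diameter of the union of $S$ and the core.
\end{lemma}

\begin{proof}
The points of a chain of size at most 8 are attached to the core one by one. A larger chain has seven interior points. Four of them form a quadruplet that is connected to the core, and we wire the rest. The first point of the chain covers the entire quadruplet, and so is adjacent to it.
\end{proof}

\subsection{Fat sets}

Put $M=N+13$ and $m=5M+10$. A point $p\in S$ is {\em central} in $S$ if each of the cones $p+C_k$ contains at least $m$ other points of $S$. The set $S$ is {\em fat} if it has at least $M$ central points. A superset of a fat set is fat.

\begin{lemma}\label{lem:thin}
A set that is not fat can be partitioned into $O(1)$ chains.
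\end{lemma}

\begin{proof}
Each of the fewer than $M$ central points is a chain by itself. Give every other point $p$ a label $k$ such that $p+C_k$ contains fewer than $m$ other points of the set. Among the points with label $k$, the relation $q\in p+C_k$ is a partial order of height at most $m$. Grouping the points by their height splits them into at most $m$ sets of pairwise incomparable points (Mirsky's theorem~\cite{M71}). A line through two incomparable points makes an angle greater than $\pi/4$ with $d_k$. Hence each of these sets is a chain whose axis is perpendicular to $d_k$.
\end{proof}

If $n<8$, any connected assignment~\cite{CKLR11} has constant ply. If $n\ge8$ and $P$ is not fat, we form a core from eight points and apply Lemmas~\ref{lem:thin} and~\ref{lem:local} to the others. In the next two sections we therefore assume that $P$ is fat.

\section{Hubs are connected with constant ply}\label{sec:hubs}

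Consider the disks $D=B(c,r)$ that have their center at a point of $P$, have a point of $P$ on their boundary, and for which $P\cap D$ is fat. Scan them in order of increasing radius. Select $B(c,r)$ if its {\em dilate} $B(c,Kr)$ is disjoint from the dilates of the disks already selected. The selected disks $D_h=B(c_h,r_h)$ are the {\em hubs}. Define
\[
\delta(x)=\min_h\,(|xc_h|+r_h).
\]
This function is positive and 1-Lipschitz.

\begin{lemma}\label{lem:small}
Let $p\in S\subseteq P$. If $(2K+1)\,\mathrm{diam}(S)<\delta(p)$, then $S$ is not fat.
\end{lemma}

\begin{proof}
Suppose that $S$ is fat, and let $s$ be its diameter. The smallest disk centered at $p$ that contains $S$ is scanned, and has radius at most $s$. Its dilate meets the dilate of some hub $h$ with $r_h\le s$, possibly itself. Hence $\delta(p)\le 2Ks+s$.
\end{proof}

In each hub $h$, choose $M$ central points of $P\cap D_h$ as its {\em ports}. Of these, 13 are {\em link ports}, and the other $N$ are the {\em bases} $b_{h,1},\dots,b_{h,N}$. Eight further points of $P\cap D_h$ form the core of $h$. Every port $p$ will get range at least $2r_h$ and a wedge containing a cone $p+C_k$. For $b_{h,k}$ this cone is $b_{h,k}+C_k$.

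\subsection{Links}

Scan all pairs $p,q$ of link ports from different hubs, in order of increasing distance. Create the {\em link} $pq$ if both ports are still unused and their hubs are not yet connected by links. In that case give $p$ range $|pq|$, and let $d_k$ be the vector closest to the direction from $p$ to $q$. If $\alpha=\pi/2$, the wedge of $p$ is $p+C_k$. If $\alpha>\pi/2$, its bisector passes through $q$, and it contains $p+C_k$ by the choice of $\eta$. The port $q$ is treated in the same way. In all cases,
\begin{equation}\label{eq:narrow}
\text{every direction in the wedge of $p$ is within $\pi/3$ of the direction from $p$ to $q$.}
\end{equation}
Since the dilates are disjoint, both hubs have diameter at most $2|pq|/(K-1)<|pq|/50$. A link port that is never used gets range $2r_h$ and any wedge containing a translate of $C_1$ with its apex at the port.

\begin{lemma}\label{lem:links}
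Every hub uses at most 12 link ports, and the links connect all the hubs. Moreover, every link $pq$ has the following properties.
\begin{itemize}
\item[(i)] If all points of a hub $D_h$ are at distance less than $|pq|$ from $p$, then $h$ is connected to the hub of $p$ before $pq$ is created. The same holds for $q$.
\item[(ii)] If $p'q'$ is an earlier link, and the angle between $q-p$ and $q'-p'$ is at most $\pi/6$, then $|pp'|>|p'q'|/10$.
\end{itemize}
\end{lemma}

\begin{proof}
We first prove (i) and (ii) assuming that, just before $pq$ is created, every hub has an unused link port. For (i), we may assume that $h$ is not the hub of $p$. Let $s$ be an unused link port of $h$. The pair $p,s$ was scanned earlier, while both ports were unused, and it was rejected. So their hubs were already connected.

For (ii), put $L=|pq|\ge L'=|p'q'|$, and suppose that $|pp'|\le L'/10$. The hub of $p'$ lies within distance $L'/10+L'/50<L$ of $p$. The point $y=p+(q'-p')$ satisfies
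\[
|qy|^2\le L^2+L'^2-\sqrt3LL'\le L^2-(\sqrt3-1)LL',
\]
so $|qy|\le L-L'/3$. The hub of $q'$ lies within distance $L'/5$ of $y$, and hence at distance less than $L$ from $q$. By (i) and the link $p'q'$, the hubs of $p$ and $q$ were already connected, a contradiction.

Now consider the first time that some hub uses its 13th link port. Our assumption holds for all the links created up to and including this time. Two of the 13 links leave the hub in directions that differ by at most $\pi/6$, contradicting (ii). Thus every hub always has an unused link port. It follows that (i) and (ii) hold for all links, and that any two hubs are connected at the end of the scan.
\end{proof}

\begin{lemma}\label{lem:linkply}
The sectors of the used link ports have ply $O(1)$.
\end{lemma}

\begin{proof}
Fix $x$, and consider the used link ports that cover $x$. At most one dilate contains $x$, and we ignore the ports of its hub. Every remaining port $p$, in a hub $h$, satisfies $|xp|\ge(K-1)r_h$.

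Let $t>0$. The ports with $t\le|xp|\le2t$ have links of length at least $t$. By Lemma~\ref{lem:links}(ii), two of them whose link directions differ by at most $\pi/6$ are more than $t/10$ apart. So there are $O(1)$ such ports for each $t$. Consequently, if the total number of ports exceeds a suitable constant, then two of them, $p$ and $p'$, satisfy $t':=|xp'|\le|xp|/2$ and $\angle pxp'\le1/10$.

Let $pq$ be the link of $p$, and put $L=|pq|\ge|xp|$. Let $y$ be the point of the segment $xp$ with $|xy|=t'$, and put $s=|py|$. Then $s\ge t'$ and $L-s\ge t'$. By~\eqref{eq:narrow}, $|qy|^2\le L^2-s(L-s)$. One of $s$ and $L-s$ is at least $L/2$, so
\[
|qy|\le L-\frac{s(L-s)}{2L}\le L-\frac{t'}4 .
\]
Also $|py|\le L-t'$. The hub of $p'$ lies within distance $t'/10+2t'/(K-1)<t'/4$ of $y$. It is therefore at distance less than $L$ from both $p$ and $q$. By Lemma~\ref{lem:links}(i), the link $pq$ would not have been created.
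\end{proof}

\subsection{Inside a zone}

Every port $p$ of $h$ now has its cone $p+C_k$. We go over the ports one at a time. The cone of the current port contains $m$ other points of $P\cap D_h$. At most $(M-1)+8+4(M-1)=m-7$ of them are ports, core points, or members of quadruplets chosen earlier. So the cone contains a new quadruplet that is connected to the core, and the port is adjacent to it.

The {\em zone} of $h$ is the disk $B(c_h,r_h/\gamma)$. All the quadruplets of $h$ get range $2r_h/\gamma$. The dilates are disjoint, so $\delta\ge r_h$ throughout the zone. By Lemmas~\ref{lem:small} and~\ref{lem:thin}, the points of the zone that have no role yet can be partitioned into $O(1)$ chains. We connect them to the core using Lemma~\ref{lem:local}.

An antenna in the zone with range at most $2r_h/\gamma$ covers only points of the dilate of $h$. The sectors of such antennas, over all hubs, thus have ply $O(1)$. All the points in the zones are now connected, and among them only the bases await their final orientation and range.

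\section{Attaching the remaining points}\label{sec:far}

A point of $P$ is {\em far} if it lies in no zone. A far point $p$ satisfies $r_h<\gamma|pc_h|$ for every hub $h$.

\subsection{Nodes}

For each integer $i$, partition the far points with $2^i\le\delta(p)<2^{i+1}$ by a grid of squares of diameter $2^i/(2K+2)$. We call the parts {\em cells}. A cell containing $p$ has diameter less than $\gamma\delta(p)$. By Lemmas~\ref{lem:small} and~\ref{lem:thin}, we can partition each cell into $O(1)$ chains.

Color each pair of points in a chain by the direction of the line through them, rounded to an interval of length $\eta$. By Ramsey's theorem there is a constant $n_0$ such that every chain of at least $n_0$ points has five interior points $s_1,\dots,s_5$, listed from left to right, all of whose pairs have the same color. Each chain of at least $n_0$ points is a {\em long node}. Each point of a shorter chain is a {\em single node}.

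Every node $v$ has a {\em tip} $z_v$ and two {\em anchors} $a_v,a'_v$, which may coincide. In a single node all three are the node's only point. In a long node, $z_v=s_5$ and the anchors are as follows.
\begin{itemize}
\item If $\alpha>\pi/2$, then $a_v=a'_v=s_2$.
\item If $\alpha=\pi/2$, then $a_v=s_1$, and $a'_v$ is the point among $s_2,s_3,s_4$ with the median slope as seen from $s_1$.
\end{itemize}
Define
\[
f_v(x)=\max\{|a_vx|,|a'_vx|\},\qquad
\Delta_v=\min_h\,\max_{x\in D_h}f_v(x)=\min_h\,(f_v(c_h)+r_h),
\]
and let $h_v$ be a hub that attains the minimum. Then $\Delta_v=(1\pm\gamma)\delta(p)$ for every point $p$ in the cell of $v$. Also, $h_v$ has radius $O(\gamma)\Delta_v$, and its center is at distance $(1\pm O(\gamma))\Delta_v$ from $z_v$. Since each cell contains $O(1)$ nodes, we have the following packing property.
\begin{itemize}
\item[(P)] For every point $x$ and every $t>0$, there are $O(1)$ nodes $v$ with $t\le\Delta_v\le2t$ and $|xz_v|\le2\Delta_v$.
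\end{itemize}

The {\em class} of $v$ is an index $k$ such that $z_v-c_{h_v}$ makes an angle of at most $\eta/2$ with $d_k$. When dealing with class $k$, we call $d_k$ {\em up} and $-d_k$ {\em down}. The next lemma says that a long node can act like one downward antenna, whatever the direction of its axis.

\begin{lemma}\label{lem:down}
Let $v$ be a node, let $R\ge\Delta_v/2$, and put $\Lambda=\{x: f_v(x)\le R\}$. The points of $v$ can be oriented so that the following hold.
\begin{itemize}
\item[(i)] The sectors of the anchors lie in $\Lambda$. Together they cover every $x\in\Lambda$ whose direction from each anchor is within $3\eta$ of down.
\item[(ii)] The points of $v$ are connected. If $v$ is long, this remains true when its tip is removed.
\item[(iii)] The other sectors have ply $O(1)$ and range at most the diameter of $v$.
\end{itemize}
\end{lemma}

\begin{proof}
The anchors get range $R$, which exceeds the diameter of $v$. A single node aims straight down. Now let $v$ be long, and write $a=a_v$ and $a'=a'_v$. Set $s_1,\dots,s_5$ aside and wire the rest of the chain. Those of $s_1,\dots,s_5$ that are not anchors look left, except that $s_1$ looks right. They are thereby attached to the wired chain. This gives (iii), and it remains to orient the anchors.

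{\bf Case 1: $\alpha>\pi/2$.} Here $\Lambda=B(a,R)$. The directions from $a=s_2$ to $s_1$ and to $s_3$ are within $\eta$ of being opposite, so one of them is within $\pi/2+\eta$ of down. Since $\alpha\ge\pi/2+4\eta$, the wedge of $a$ can contain this direction together with all directions within $3\eta$ of down. Both $s_1$ and $s_3$ cover $a$, so $a$ is attached.

{\bf Case 2: $\alpha=\pi/2$.} Put $d=|aa'|$ and $\varphi=\arccos(d/2R)\in(\pi/4,\pi/2)$. Let $\Sigma_a$ be the sector with apex $a$ and radius $R$ that consists of the directions within $\varphi$ of the direction to $a'$. Define $\Sigma_{a'}$ symmetrically. If $x\in\Sigma_a$ and $t=|ax|$, then
\[
|a'x|^2\le t^2+d^2-td^2/R\le R^2,
\]
since the middle expression is convex in $t$ and is at most $R^2$ for $t=0$ and $t=R$. So $\Sigma_a\subseteq\Lambda$. Conversely, if $|a'x|\le|ax|\le R$, then $\cos\angle xaa'\ge d/(2|ax|)\ge\cos\varphi$. Thus every $x\in\Lambda$ lies in the sector $\Sigma$ of an anchor that is farthest from it.

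Suppose first that the line $aa'$ makes an angle of at most $\pi/6$ with the down direction. We aim the bisector of each anchor at the other anchor. A point $x$ as in (i) is seen from its farther anchor within angle $\pi/6+3\eta<\pi/4$ of the other anchor, so it is covered.

Otherwise, all the points $x$ as in (i) lie on one side of the line $aa'$. At each anchor, measure angles from the direction of the other anchor towards that side, and take the wedge $[\varphi-\pi/2,\varphi]$. It contains $[0,\varphi]$, so $x$ is again covered by its farther anchor.

In both situations the two sectors lie in $\Sigma_a$ and $\Sigma_{a'}$, and the anchors are adjacent. The two points of $\{s_2,s_3,s_4\}\setminus\{a'\}$ lie in opposite closed half-planes of the line $aa'$, and are seen from $a$ within angle $\eta$ of $a'$. So $a$ covers at least one of them. That point looks left, and hence is adjacent to $a$.
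\end{proof}

\subsection{Relays}

A node may not be able to use a base of its own hub directly, since many such connections could pass over the same point. We therefore turn some tips upward, to serve as intermediate bases.

For nodes $w,y$ of the same class, write $w\prec y$ if $\Delta_w\le\gamma\Delta_y$ and the vector $z_y-z_w$ is within angle $2\eta$ of up. Let $z$ be either the tip of a node $w\prec y$, or the base $b_{h_y,k}$, where $k$ is the class of $y$. In the first case, $|z_yz|\ge\delta(z_y)-\delta(z)\ge(1-O(\gamma))\Delta_y$. It follows that in both cases
\begin{equation}\label{eq:below}
f_y(z)\ge(1-O(\gamma))\Delta_y,\ \text{ and the direction from each anchor of $y$ to $z$ is within $3\eta$ of down.}
\end{equation}

We process the nodes in order of increasing $\Delta$. Each node $y$ gets a radius $R_y$, and some nodes $w$ get a parent $\pa(w)$. When $y$ is processed, a node $w$ is a {\em candidate} for $y$ if $\pa(w)$ and $\pa(\pa(w))$ are already defined and
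\[
w\prec y,\qquad \pa(w)\prec y,\qquad \pa(\pa(w))\prec y.
\]
Its {\em cost} is $\max\{f_y(z_w),f_y(z_{\pa(w)})\}$. We then do the following.
\begin{enumerate}
\item If some candidate has cost at most $\Delta_y$, then $y$ {\em selects} a cheapest candidate, and $R_y$ is its cost. Otherwise $R_y=\Delta_y$.
\item Every node $w\prec y$ that has no parent yet and satisfies $f_y(z_w)\le R_y$ gets the parent $y$.
\end{enumerate}
By~\eqref{eq:below}, $\Delta_y/2\le R_y\le\Delta_y$. The {\em lens} of $y$ is $\Lambda_y=\{x:f_y(x)\le R_y\}$.

At the end, the parent pointers form a forest, whose roots have depth 0. If $y$ selected $w$, then exactly one of $w$ and $\pa(w)$ has odd depth. We call that node $t$ a {\em relay}, and we call its tip $z_t$ the {\em target} of $y$. Observe that
\begin{equation}\label{eq:relay}
t\prec y,\qquad \pa(t)\prec y,\qquad \text{and $\pa(t)$ is not a relay,}
\end{equation}
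the last because $\pa(t)$ has even depth. If $y$ selected no candidate, its target is the base $b_{h_y,k}$ of its class. In either case the target lies in $\Lambda_y$.

We can now complete the assignment. Every node $y$ is oriented by Lemma~\ref{lem:down} with $R=R_y$, except that the tips of relays are removed and oriented as follows. (For a single relay this removes the whole node.)

Let $z$ be a target, and let $k$ be the class of the nodes whose target it is. Among these nodes, let $y(z)$ maximize $f_y(z)$. Give $z$ range $f_{y(z)}(z)$. If $\alpha=\pi/2$, its wedge is $z+C_k$. If $\alpha>\pi/2$, its bisector passes through the anchor of $y(z)$. By~\eqref{eq:below} and the choice of $\eta$, the wedge contains $z+C_k$ in this case too. If $z$ is a base of $h$, its range exceeds $2r_h$, again by~\eqref{eq:below}. A base $b_{h,k}$ that is not a target gets range $2r_h$ and a wedge containing $b_{h,k}+C_k$.

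\begin{lemma}\label{lem:conn}
The resulting SCG is connected.
\end{lemma}

\begin{proof}
Call a node {\em active} if it is not a single relay. Its {\em body} consists of its points, excluding the tip if the node is a relay. The body is connected and contains the anchors. By~\eqref{eq:below} and Lemma~\ref{lem:down}(i), some anchor of an active node $y$ covers the target of $y$. The target covers both anchors, so the body is adjacent to it.

Next, let $t$ be a relay, put $y=y(z_t)$, and let $u=\pa(t)$. The node $u$ is active by~\eqref{eq:relay}. Since $t\prec u$ and $z_t\in\Lambda_u$, some anchor of $u$ covers $z_t$. Furthermore, $f_u(z_t)\le\Delta_u\le\gamma\Delta_y<f_y(z_t)$, so $z_t$ covers both anchors of $u$. Thus the tip of every relay is adjacent to the body of its parent.

It follows that the body of an active node $y$ is adjacent either to a base, or to a tip that is adjacent to the body of an active node $u\prec y$. By induction on $\Delta_y$, every body is connected to a hub, and hence so is the tip of every relay. The points of the zones are connected by Section~\ref{sec:hubs}.
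\end{proof}

\subsection{The lenses have constant ply}

The following lemma is the main step. If many lenses contain a point, then their nodes line up above it, and the lower ones supply a candidate that cuts the higher lenses short.

\begin{lemma}\label{lem:lens}
The lenses $\Lambda_y$ have ply $O(1)$.
\end{lemma}

\begin{proof}
Suppose that a point $x$ lies in more than a sufficiently large constant number of lenses. Each of the corresponding nodes satisfies $|xz_y|\le2\Delta_y$. By (P) and the pigeonhole principle, we can find among them nodes $y_0,\dots,y_4$ and a unit vector $e$ with the following properties, where we abbreviate the subscript $y_i$ to $i$:
\begin{itemize}
\item $\Delta_i\le\gamma\Delta_{i+1}$ for $0\le i\le3$;
\item $y_1,\dots,y_4$ are in the same class;
\item $z_i-x$ is within angle $\gamma$ of $e$ for $1\le i\le4$.
\end{itemize}
We have $\delta(x)\le\delta(z_0)+|xz_0|\le4\Delta_0$. So for $i\ge1$ we get $|xz_i|\ge\delta(z_i)-\delta(x)\ge(1-O(\gamma))\Delta_i$, while $|xz_i|\le(1+O(\gamma))\Delta_i$ because $x\in\Lambda_i$. Hence
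\begin{equation}\label{eq:pos}
\text{the tip and the anchors of $y_i$ lie within distance $O(\gamma)\Delta_i$ of $x+\Delta_ie$.}
\end{equation}
For an anchor $a$ of $y_i$ and any point $p$, we have $|ap|^2-|ax|^2=|xp|^2-2(p-x)\cdot(a-x)$. Together with~\eqref{eq:pos}, this shows that for $i\ge1$,
\begin{equation}\label{eq:front}
|xp|\le10\gamma\Delta_i\ \text{ and }\ (p-x)\cdot e>\sqrt\gamma\,|xp|
\quad\Longrightarrow\quad f_i(p)<f_i(x)\le R_i .
\end{equation}

{\em The vector $e$ is within angle $3\eta/2$ of up.} Let $u$ be the unit vector from $z_1$ towards the center of the hub $h_1$. Every point $p$ of this hub lies within distance $O(\gamma)\Delta_1$ of $x+\Delta_1(e+u)$. In particular $|xp|\le3\Delta_1\le3\gamma\Delta_2$. If the angle between $e$ and $-u$ exceeded $\eta$, then every such $p$ would satisfy
\[
(p-x)\cdot e\ge(1-\cos\eta-O(\gamma))\Delta_1>\sqrt\gamma\,|xp| .
\]
By~\eqref{eq:front}, $f_2$ would be less than $R_2\le\Delta_2$ on the entire hub, contradicting the definition of $\Delta_2$. So $e$ is within $\eta$ of $-u$, which in turn is within $\eta/2$ of up.

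Combining this with~\eqref{eq:pos} and~\eqref{eq:front}, we obtain the following for $2\le i\le4$ and every node $w$ of the same class as $y_i$.
\begin{itemize}
\item[$(*)$] If $\Delta_w\le\Delta_{i-1}$ and $|xz_w|\le10\Delta_{i-1}$, then $w\prec y_i$. If, in addition, $z_w-x$ is a nonzero vector within angle $4\eta$ of $e$, then $f_i(z_w)<R_i$.
\end{itemize}

Put $w_0=y_1$. By $(*)$, $w_0\prec y_2$ and $f_2(z_{w_0})<R_2$. So once $y_2$ has been processed, $w_0$ has a parent $w_1$, and $\Delta_{w_1}\le\Delta_2$. The vector $z_{w_1}-z_{w_0}$ has length at most $2\Delta_2$. It is within $2\eta$ of up, and hence within $4\eta$ of $e$. Therefore $z_{w_1}-x$ is within $4\eta$ of $e$ and has length at most $4\Delta_2$.

By $(*)$ again, $w_1\prec y_3$ and $f_3(z_{w_1})<R_3$. So once $y_3$ has been processed, $w_1$ has a parent $w_2$, with $\Delta_{w_2}\le\Delta_3$ and $|xz_{w_2}|\le2\Delta_3+4\Delta_2\le10\Delta_3$.

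Finally, $(*)$ gives $w_0,w_1,w_2\prec y_4$, and shows that $f_4(z_{w_0})$ and $f_4(z_{w_1})$ are both less than $R_4$. Thus, when $y_4$ is processed, $w_0$ is a candidate of cost less than $R_4\le\Delta_4$. This contradicts the choice of $R_4$.
\end{proof}

The result of Sections~\ref{sec:blocks}--\ref{sec:far} is the following theorem, which implies the first part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:const}
Let $\pi/2\le\alpha\le2\pi/3$. For every finite set $P$ in the plane, one can compute in polynomial time an assignment of antennas of angle $\alpha$ whose SCG is connected and whose sectors have ply $O(1)$.
\end{theorem}

\begin{proof}
We may assume that $P$ is fat. Connectivity is Lemma~\ref{lem:conn}. In Section~\ref{sec:hubs} we bounded the ply of all the sectors in the zones, except for the bases that are targets. Three kinds of sectors remain.

First, consider the sectors of Lemma~\ref{lem:down}(iii). If such a sector of a node $v$ contains $x$, then $\Delta_v=(1\pm O(\gamma))\delta(x)$ and $|xz_v|\le2\Delta_v$. By (P), only $O(1)$ nodes contribute at $x$, and each contributes $O(1)$.

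Second, the sectors of the anchors of an active node $y$ lie in $\Lambda_y$.

Third, we claim that the sector of a target $z$ lies in the lens of $y=y(z)$. Let $x$ be a point of this sector and let $a$ be an anchor of $y$. Then
\[
|ax|^2-|az|^2=|zx|\,\bigl(|zx|-2|az|\cos\angle xza\bigr).
\]
If $\alpha>\pi/2$, then $|zx|\le|az|$ and $\angle xza\le\pi/3$. If $\alpha=\pi/2$, then $|zx|\le f_y(z)\le(1+O(\gamma))|az|$ and $\angle xza\le\pi/4+3\eta$. In both cases the right-hand side is at most 0. So $f_y(x)\le f_y(z)\le R_y$, as claimed.

Every node has one target, so each lens accounts for at most three sectors of the second and third kinds. Lemma~\ref{lem:lens} now gives the bound on the ply. Every step of the construction is a scan over polynomially many disks, pairs or nodes, or a search in a set of constant size.
\end{proof}

\paragraph{Remark.}
The threshold $\pi/2$ is easy to see. Place $n-1$ points on a very short horizontal segment, and one point $v$ far above it. If $\alpha<\pi/2$, an antenna on the segment that covers $v$ covers no other point of the segment. Connectivity then forces all $n-1$ of them to cover $v$.

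\section{Wider antennas}\label{sec:wide}

In this section $2\pi/3<\alpha<2\pi$. We prove the second part of Theorem~\ref{thm:main}.

\subsection{The upper bound}

We start from the assignment for angle $2\pi/3$, and widen each antenna so that it avoids the most crowded direction around it.

\begin{lemma}\label{lem:widen}
Consider a family of sectors of angle $2\pi/3$, with apexes in $P$ and ply $O(1)$. Each of them can be replaced by a sector of angle $\alpha$, with the same apex and radius, that contains all directions within $7\pi/24$ of the old bisector, so that the new sectors have ply $O(\log n)$.
\end{lemma}

\begin{proof}
Fix $\tau>0$ with $2\tau<\pi/24$ and $4\tau<2\pi-\alpha$. Consider a sector with apex $p$ and radius $L$. For a direction $\theta$ outside its wedge, let $\sigma(\theta)$ be the set of points of $P\setminus\{p\}$ that lie in $B(p,2L)$ and are seen from $p$ within angle $\tau$ of $\theta$. Choose such a direction $\theta^*$ maximizing $|\sigma(\theta^*)|$. By the choice of $\tau$, some wedge of angle $\alpha$ contains the required directions and avoids all directions within $2\tau$ of $\theta^*$. This is the new wedge.

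Fix $x$, and put $\nu(s)=|P\cap B(x,s)|$. Suppose that $x$ lies in the new sector of $p$ but not in the old one. Let $\theta$ be the direction from $p$ to $x$, and put $t=|px|\le L$. The sets $\sigma(\theta)$ and $\sigma(\theta^*)$ are disjoint, and both lie in $B(x,3L)$. The first contains $P\cap B(x,t\sin\tau)$, and the second is at least as large as the first. Since also $p\in B(x,3L)$, we get
\begin{equation}\label{eq:double}
\nu(3L)\ge\max\{1,\,2\nu(t\sin\tau)\}.
\end{equation}
Associate with $p$ the interval $[t\sin\tau,3L]$. If this interval contains $s$, then the old sector of $p$ has a part of area $\Omega(s^2)$ inside $B(x,s/\sin\tau+s)$. The old sectors have ply $O(1)$, so every $s$ lies in $O(1)$ intervals. The intervals can therefore be split into $O(1)$ families of pairwise disjoint intervals. By~\eqref{eq:double}, each family has at most $1+\log_2n$ members. Only $O(1)$ old sectors contain $x$, and the lemma follows.
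\end{proof}

Take the assignment of Theorem~\ref{thm:const} for angle $2\pi/3$, and assume that $n\ge8$. Its antennas are of two types.

The first type consists of the ports, the tips of relays, and the points of wired chains. The edges that we used at such an antenna are within $\pi/4+\eta<7\pi/24$ of its bisector. We apply Lemma~\ref{lem:widen} to these antennas.

The second type consists of all the other antennas, and for them even the full disks $B(p,r_p)$, where $r_p$ is the range of $p$, have ply $O(1)$. Indeed, the disk of an anchor is the lens of its node, since here the two anchors coincide. Apart from the anchors, there are $O(1)$ such antennas in each zone, with disks inside the dilate, and $O(1)$ in each cell, with range at most the diameter of the cell. If $P$ is not fat, there are $O(1)$ such antennas altogether. We widen the antennas of the second type arbitrarily.

All the edges used for connectivity survive, and the ply is $O(\log n)$.

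\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
For every $\alpha>2\pi/3$ and every $n$, there is a set of $n$ points on which every assignment with a connected SCG has interference $\Omega(\log n)$.
\end{theorem}

\begin{proof}
Fix $0<\sigma\le\pi/24$ with $\pi/3+3\sigma\le\alpha/2$, and an integer $k\ge\pi/\sigma$. Let $Q$ consist of the vertices of a regular $k$-gon inscribed in the unit circle, together with the center $o$. Seen from a vertex, the other vertices appear at angular steps of $\pi/k$. Hence on each side of the direction to $o$ there is a vertex at some angle $\psi\in[\pi/3+\sigma,\pi/3+2\sigma]$ from that direction. Its distance is $2\cos\psi<1$.

Let $\varepsilon>0$ be sufficiently small in terms of $\sigma$ and $k$. Let $P_0$ be a single point. Let $P_{j+1}$ be the union of $k+1$ copies of $P_j$, its {\em children}, each scaled by $\varepsilon$ and centered at a point of $Q$. Take $\ell=\lfloor\log_{k+1}n\rfloor$, and complete $P_\ell$ to $n$ points by adding points very far away.

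Consider a connected assignment, and a copy $B$ of $P_j$, $j\ge1$, that occurs in the construction. We claim that some child $C$ of $B$ is entirely covered by one antenna of $B\setminus C$. Rescale so that $B$ is the original $P_j$. The SCG has an edge $pq$ with $p$ in the central child and $q$ outside that child.

If $q\notin B$, then $|pq|$ exceeds the diameter of $B$, because $\varepsilon$ is small. The wedge of $p$ contains an entire outer child, and so $p$ covers it.

Otherwise $q$ lies in an outer child. Its range is at least $1-O(\varepsilon)$. Its wedge contains the direction to $p$, and extends by at least $\alpha/2\ge\pi/3+3\sigma$ to one side of it. By the first paragraph, $q$ covers an entire outer child on that side. This proves the claim.

Applying the claim repeatedly gives copies $P_\ell=B_\ell\supset B_{\ell-1}\supset\dots\supset B_0=\{x\}$ such that, for each $j\ge1$, some antenna of $B_j\setminus B_{j-1}$ covers $B_{j-1}$. These $\ell$ antennas are distinct, and all of them cover $x$.
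\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Replacing omni-directional antennas}\label{sec:range}

The assignments above may use long ranges. Combining them with the grid method of~\cite{AKM13} removes this drawback whenever the {\em unit disk graph} of $P$, which joins the points at distance at most 1, is connected.

\begin{theorem}\label{thm:range}
Let $\pi/2\le\alpha<2\pi$, and let $P$ be a set of $n$ points whose unit disk graph is connected. Then $P$ has an assignment of antennas of angle $\alpha$ and range at most 150 whose SCG is connected, and whose interference is $O(1)$ if $\alpha\le2\pi/3$ and $O(\log n)$ otherwise.
\end{theorem}

\begin{proof}
In any assignment, the ranges can be truncated to the diameter of the point set without losing an edge. This settles the case $n<29$. For $n\ge29$, lay a grid of squares of side 30 whose lines avoid $P$. Call a square {\em full} if it contains at least eight points.

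Every point $p$ belongs to a connected 29-vertex subgraph of the unit disk graph. These 29 points have diameter at most 28, so they lie in at most four squares, one of which is full. Thus there is a full square $F(p)$ all of whose points are within distance $28+30\sqrt2<71$ of $p$. If the square of $p$ is full, we take it as $F(p)$.

Apply our construction to each full square separately, and truncate the ranges. The resulting network contains a core, and hence a quadruplet. In each full square, raise the ranges of one quadruplet to 150. Attach every point $p$ of a square that is not full to the chosen quadruplet of $F(p)$, with range 71.

Let $pq$ be an edge of the unit disk graph with $F(p)\ne F(q)$. The chosen quadruplets of $F(p)$ and $F(q)$ are separated by a grid line, and all their points are within distance 143 of each other. By Theorem~\ref{thm:quad}(ii), they are connected. Hence the SCG is connected.

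Any point of the plane is within range of $O(1)$ squares. Each of them contributes at most the ply of its own construction, plus $O(1)$.
\end{proof}

\paragraph{Remark.}
We made no attempt to optimize the constants in this paper. The constant hop ratio of~\cite{AKM13} cannot be added to the constant-interference part of Theorem~\ref{thm:range}. Indeed, constant interference implies constant degree, so $n$ points in a disk of diameter 1 then have hop diameter $\Omega(\log n)$. It remains open whether constant interference can be combined with a total power that is within a constant factor of the optimum.

\end{document}
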